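# The Speed of Biased Random Walk on Ladder Percolation Is Unimodal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take bond percolation on the infinite ladder, conditioned on the existence of a bi-infinite open path, and run a biased random walk on the infinite cluster. This model is due to Axelson-Fisk and Häggström, who found the critical bias at which the speed vanishes. The speed was known to be continuous, and to be differentiable below half the critical bias.

We prove, for every retention probability, that the speed is real analytic and unimodal in the ballistic regime and that it vanishes linearly at the critical bias. At the critical bias, the displacement at time $N$, divided by $N/\log N$, converges in probability to a constant, which we identify.

The proofs rest on an exact formula for the speed and on a convexity inequality that holds configuration by configuration. Both extend to ergodic environments on the ladder with a symmetry between the two lanes. An example shows that unimodality can fail without this symmetry.

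## 1 Introduction and Main Results

### 1.1 Introduction

A bias pushes a random walk along a percolation cluster, but it also pushes it into dead ends. The picture expected for the speed goes back to Barma and Dhar [4] and has three parts.

1. The speed is positive below a critical bias and zero above it.
2. Below the critical bias, the speed is unimodal: it increases to a single maximum and then decreases.
3. At the critical bias, the displacement is of order $N/\log N$ (Dhar and Stauffer [9]).

On $\mathbb Z^d$, the first statement was proved by Fribergh and Hammond [10], following [6] and [16]. The second is stated as a conjecture in [5] and as an open problem in [10]. Translation invariance alone does not imply it, see Deijfen and Häggström [8]. On Galton–Watson trees with leaves, unimodality is also conjectured [5], and Aïdékon [1] has given a formula for the speed.

Axelson-Fisk and Häggström [2, 3] introduced conditioned percolation on the ladder as a model in which such questions can be studied, and they computed its critical bias $\lambda_c$. Gantert, Meiners and Müller [12] proved that the speed is continuous and that it is differentiable on $(0,\lambda_c/2)$, the range in which the central limit theorem holds. They established the Einstein relation in [13]. Lübbers and Meiners [14] showed that at $\lambda_c$ the displacement lies between two multiples of $N/\log N$ with high probability. To our knowledge, unimodality has remained open for this model, as have differentiability on $[\lambda_c/2,\lambda_c)$ and the existence of a limit at $\lambda_c$.

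Closed formulas for the speed are known in related models without cycles. Betz, Meiners and Tomic [7] treat a line with traps. They point out that for ladder percolation one would also have to average the passage times of all pieces that are not traps. Gantert and Klenke [11] treat random spanning trees of the ladder and deduce unimodality from their formula. A percolation cluster, however, contains arbitrarily long chains of cycles. Its passage times involve continued fractions, and these need not be convex in the bias.

Here we settle the three questions left open for ladder percolation, for every retention probability. We make no claim about $\mathbb Z^d$ or about trees.

As in [11], we cut the cluster at its missing horizontal edges and compute crossing times from conductances. After averaging over the lane in which a piece is left, its cycles enter the crossing time through only two effective resistances. The main step is to bound the concavity of these resistances, uniformly over all pieces, by the convexity of the remaining terms.

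### 1.2 Definition of the model

**Ladder percolation.** The ladder has vertex set $\mathbb Z\times\{0,1\}$ and nearest-neighbour edges. We call $\{j\}\times\{0,1\}$ *column* $j$, and we call the two copies of $\mathbb Z$ the *lanes*. Vertical edges are *rungs*. The two edges between columns $j$ and $j+1$ form *slot* $j$.

Fix $p\in(0,1)$ and let $q=1-p$. Condition Bernoulli bond percolation with parameter $p$ on the existence of an open path from column $-N_1$ to column $N_2$. As $N_1,N_2\to\infty$, these laws converge weakly [2, Theorem 2.1]. We call the limit *ladder percolation*. Let

$$\alpha=\tfrac12\Big(1+2pq-\sqrt{1+4p^2q^2}\Big).\tag{1.1}$$

**Block environments.** In a configuration with a bi-infinite open path, every slot is *single* or *double*, according to its number of open edges. Suppose that there are infinitely many single slots in both directions. Then there is a unique infinite cluster $\mathcal C$, and the single slots cut the ladder into *blocks*. A block is described by

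- its number $n\ge1$ of columns;
- the set $S\subset\{1,\dots,n\}$ of positions of its open rungs;
- a sign $\sigma$, which is $+1$ if the open edges of the two adjacent single slots lie in the same lane, and $-1$ otherwise.

If $S=\emptyset$, then necessarily $\sigma=+1$, and only one lane of the block belongs to $\mathcal C$. Triples obeying this constraint are called admissible. If $S\neq\emptyset$, we write

$$a=\min S,\qquad b=\max S,\qquad m=n-b.$$

Thus $m$ is the length of the dead end that points to the right. For $S=\emptyset$, we put $b=n$ and $m=0$.

A *block environment* is a stationary ergodic sequence $(n_k,S_k,\sigma_k)_{k\in\mathbb Z}$ of admissible triples with $\mathbb E[n_1]<\infty$. Block $1$ is placed on columns $1,\dots,n_1$, and we drop its index. The *entrance* $o_k$ of block $k$ is the right endpoint of the open edge leading into it. The environment is *balanced* if, given $(n_k,S_k)_{k\in\mathbb Z}$, the sign $\sigma$ is uniform on $\{-1,+1\}$ whenever $S\ne\emptyset$.

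By Lemma 2.1 below, ladder percolation is the translation invariant version of the environment with i.i.d. blocks of law

$$\mathbb P[(n,S,\sigma)]=\frac qp\Big(\frac\alpha q\Big)^n p^{|S|}q^{\,n-|S|}\qquad\text{for admissible }(n,S,\sigma).\tag{1.2}$$

This environment is balanced. So are the spanning trees of [11], for which $|S|=1$.

**Random walk on the cluster.** Several conventions for the walk are in use, and we treat them together. Fix $\theta\in[0,\frac12]$ and a bias $\beta>1$. The rung in column $j$ has conductance $\beta^j$. Each edge of slot $j$ has conductance and resistance

$$c_j=\beta^{\,j+1-\theta},\qquad r_j=1/c_j .$$

For the *plain* walk, let $\pi(u)$ be the total conductance of the open edges at $u$. For the *lazy* walk, let it be the total conductance of all three edges at $u$. From $u$, the walk crosses an open edge with probability equal to its conductance divided by $\pi(u)$, and otherwise it stays at $u$.

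The lazy walk with $\theta=\frac12$ and $\beta=e^{2\lambda}$ is the walk of [12, 14]. The plain walk follows the rule of [16] for $\theta=\frac12$, and that of [6, 11] for $\theta=0$. Theorems 1, 2 and 3 hold for all these walks.

The walk starts at $o_1$. In ladder percolation it starts at the origin, conditioned to lie in $\mathcal C$. Let $X_N$ be its column at time $N$. We write $E^\omega$ for the quenched expectation and $\mathbb E$ for the annealed one.

### 1.3 Main Results

We first introduce the ingredients of the formula for the speed. Let $\Pi_j$ be the sum of $\pi(u)$ over all $u\in\mathcal C$ in columns $\le j$. With $\varepsilon=1$ for the plain walk and $\varepsilon=0$ for the lazy walk, put

$$M^-=\Pi_0+\varepsilon c_0,\qquad M^+=\Pi_n-\varepsilon c_n .$$

For $S\neq\emptyset$, let $\beta^{-a}\varphi$ and $\beta^{-b}\psi$ be the effective resistances between the endpoints of rung $a$ and of rung $b$, respectively. Both $\varphi$ and $\psi$ equal $1$ if $|S|=1$. Otherwise, the series and parallel laws give

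$$\varphi=F\big(\eta(1-\beta^{-\ell})+\beta^{-\ell}\tilde\varphi\big),\qquad \psi=F\big(\eta(\beta^{\ell}-1)+\beta^{\ell}\tilde\psi\big),\tag{1.3}$$

where

$$F(x)=\frac{x}{1+x},\qquad \eta=\frac{2\beta^\theta}{\beta-1}.$$

In the first formula, $\ell$ is the gap between the first two rungs, and $\tilde\varphi$ belongs to $S\setminus\{a\}$. In the second, $\ell$ is the gap between the last two rungs, and $\tilde\psi$ belongs to $S\setminus\{b\}$. In particular, $0<\varphi\le1$ and $\frac23\le\psi\le1$.

For $S\ne\emptyset$, define

$$D=M^-\Big(\frac12\sum_{j=1}^{a-1}r_j+\frac{\varphi}{4\beta^{a}}\Big)+\frac12\sum_{j=1}^{n-1}\Pi_jr_j+M^+\Big(\frac12\sum_{j=b}^{n-1}r_j+\frac{\psi}{4\beta^{b}}\Big)+\Pi_nr_n .\tag{1.4}$$

For $S=\emptyset$, let $D=\sum_{j=1}^n\Pi_jr_j$. Finally, let $\tau$ be the time that the walk takes from $o_1$ to $o_2$.

**Theorem 1 (Formula for the speed).** *In every block environment, $X_N/N$ converges almost surely to $v(\beta)=\mathbb E[n]/\mathbb E[\tau]$. If the environment is balanced, then*

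$$v(\beta)=\frac{\mathbb E[n]}{\mathbb E[D]},\tag{1.5}$$

*and $v(\beta)>0$ if and only if $\mathbb E[\beta^m]<\infty$.*

The blocks to the left enter $D$ only through $\Pi_0$, and $D$ is affine in $\Pi_0$. For i.i.d. blocks, we may therefore replace $\Pi_0$ by its mean. Since $\beta^{-n}\Pi_n$ has the same law as $\Pi_0$, this mean is

$$\mathbb E[\Pi_0]=\frac{\mathbb E[\beta^{-n}(\Pi_n-\Pi_0)]}{1-\mathbb E[\beta^{-n}]},$$

which involves a single block. With (1.2), formula (1.5) thus expresses $1/v$ as a series of explicit rational functions of $\beta$ and $\beta^\theta$. We do not need to sum the series, because each of its terms is convex in $\log\beta$.

**Theorem 2 (Convexity).** *Consider a balanced block environment, and assume that $\beta_c:=\sup\{\beta\ge1:\mathbb E[\beta^m]<\infty\}>1$. On $(0,\log\beta_c)$, the function $t\mapsto1/v(e^t)$ is real analytic and has a strictly positive second derivative. It tends to infinity as $t\downarrow0$.*

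In particular, $v$ is unimodal on $(1,\beta_c)$. For ladder percolation, $\beta_c=1/\alpha$, in agreement with [3]. To describe the transition at $\beta_c$, let

$$H=\frac{4\beta^{1-\theta}}{\beta-1}\ \ \text{(plain walk)},\qquad H=\frac{2\beta(\beta^{-\theta}+1+\beta^{1-\theta})}{\beta-1}\ \ \text{(lazy walk)},$$

and, with expectations taken under (1.2),

$$\Gamma(\beta)=\frac{(1-\alpha)\,H\;\mathbb E[\eta+\psi;\,S\neq\emptyset]}{4\,\mathbb E[n]}.\tag{1.6}$$

**Theorem 3 (Ladder percolation).** *Let $p\in(0,1)$ and $\beta_c=1/\alpha$.*

*(i) The speed is real analytic on $(1,\beta_c)$ and zero on $[\beta_c,\infty)$. There is a $\beta_{\max}\in(1,\beta_c)$ such that $v'>0$ on $(1,\beta_{\max})$, $v'<0$ on $(\beta_{\max},\beta_c)$, and $v''(\beta_{\max})<0$.*

*(ii) As $\beta\uparrow\beta_c$, we have $v(\beta)\sim(1-\beta/\beta_c)/\Gamma(\beta_c)$.*

*(iii) For $\beta=\beta_c$,*

$$\frac{X_N\log N}{N}\longrightarrow\frac{\log\beta_c}{\Gamma(\beta_c)}\qquad\text{in probability.}$$

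Thus the failure of the central limit theorem at $\lambda_c/2$ causes no singularity of the speed. Moreover, in the parametrization $\beta=e^{2\lambda}$, the limit in (iii) is $\lambda_c$ times the absolute value of the left derivative of the speed at $\lambda_c$.

Our last result shows that the geometry of the ladder alone does not force unimodality.

**Theorem 4.** *There is an unbalanced environment with i.i.d. blocks of bounded length in which the plain walk with $\theta=0$ satisfies $v(\beta_2)<\min\{v(\beta_1),v(\beta_3)\}$ for some $1<\beta_1<\beta_2<\beta_3$.*

### 1.4 Organization of the paper

Section 2 identifies the law of the blocks, computes their crossing times and proves Theorem 1. Section 3 contains the convexity estimate and the proof of Theorem 2. Theorems 3 and 4 are proved in Sections 4 and 5.

We use the basic facts on electrical networks from [15, Chapter 2]. Constants $c,C\in(0,\infty)$ do not depend on the configuration and are locally uniform in $\beta>1$.

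## 2 Crossing Times and Proof of Theorem 1

### 2.1 The blocks of ladder percolation

**Lemma 2.1.** *In ladder percolation, the blocks form a stationary renewal sequence with block law (1.2).*

**Proof.** The number $\alpha$ is the smaller root of $x^2-(1+2pq)x+pq$. This polynomial is negative at $q$, so $\xi:=\alpha/q<1$. The total mass of (1.2) is

$$\frac qp\sum_{n\ge1}\xi^n(2-q^n)=\frac qp\Big(\frac{2\alpha}{q-\alpha}-\frac{\alpha}{1-\alpha}\Big),$$

and this equals $1$ by the quadratic equation.

A box with $N$ slots is crossed by an open path if and only if none of its slots is empty and all its complete blocks are admissible. Multiply all Bernoulli weights in the box by $(\xi/p^2)^N$. A double slot then has weight $\xi$, and a single slot with prescribed lane has weight $\xi q/p$. A complete block, together with the single slot to its right, has weight (1.2).

Suppose that $i$ double slots precede the first single slot and that $j$ double slots follow the last one. Sum over the rungs in these two end pieces and over the lane of the first single slot. The resulting weight is $2(q/p)\xi^{i+j+1}$ times the probabilities of the complete blocks, whose lengths add up to $N-1-i-j$. The configurations without a single slot have total weight $\xi^N$.

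The block length is aperiodic and has finite mean. By the renewal theorem, i.i.d. blocks fill a prescribed large length with probability tending to $1/\mathbb E[n]$. Hence $i$ and $j$ are tight. By the same theorem, the configuration far from both ends converges to the stationary renewal sequence. $\square$

In ladder percolation, the walk reaches the entrance of the next block after a finite time. The block sequence seen from there has a density with respect to the i.i.d. law. Almost sure limits and limits in probability therefore carry over from the i.i.d. block environment, in which we work from now on when we speak of ladder percolation.

### 2.2 The time to cross a block

For $S\ne\emptyset$, feed a unit current into one endpoint of rung $b$ and out of the other. Let $G$ be the resulting voltage across rung $a$, with the same orientation. By reciprocity, the roles of $a$ and $b$ may be exchanged. The maximum principle gives $0\le G\le\beta^{-b}\psi$.

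**Lemma 2.2.** *If $S=\emptyset$, then $E^\omega[\tau]=D$. If $S\neq\emptyset$, then*

$$E^\omega[\tau]=M^-A+\frac12\sum_{j=1}^{n-1}\Pi_jr_j+M^+B+\Pi_nr_n,\tag{2.1}$$

*where*

$$A=\frac12\sum_{j=1}^{a-1}r_j+\frac{\beta^{-a}\varphi-\sigma G}{4},\qquad B=\frac12\sum_{j=b}^{n-1}r_j+\frac{\beta^{-b}\psi-\sigma G}4 .$$

**Proof.** The part of $\mathcal C$ to the left of $o_2$ has finite total weight. Let $h$ be the voltage of the unit current from $o_1$ to $o_2$, with $h(o_2)=0$. The expected number of visits to $u$ before time $\tau$ is $\pi(u)h(u)$, so

$$E^\omega[\tau]=\sum_u\pi(u)h(u).$$

To the left of column $1$, we have $h=h(o_1)$. For $S=\emptyset$, the claim follows by summation by parts.

Let $S\neq\emptyset$, and let $\bar h_j$ be the average of $h$ over column $j$. Each slot carries total current $1$, so $\bar h_j-\bar h_{j+1}=r_j/2$ for $1\le j<n$. The left neighbour of $o_2$ has voltage $r_n$.

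The two vertices of a column of the block have the same weight, except that for the plain walk there is an extra weight $c_0$ at $o_1$ and an extra weight $c_n$ at the left neighbour of $o_2$. Summation by parts therefore gives (2.1) with

$$A=h(o_1)-\bar h_1,\qquad B=\bar h_n-r_n .$$

Let $g_j$ be the voltage across rung $j$, from the lane of $o_1$ to the other lane. Outside the columns $a,\dots,b$, the current uses only one lane. Hence

$$2A=\sum_{j=1}^{a-1}r_j+g_a,\qquad 2B=\sum_{j=b}^{n-1}r_j-\sigma g_b .$$

Within the columns $a,\dots,b$, the current is a sum of three currents. The first has strength $\frac12$ in each lane and produces no voltage across any rung. The second is fed across rung $a$ with strength $\frac12$, and the third across rung $b$ with strength $-\frac\sigma2$. It follows that

$$g_a=\tfrac12(\beta^{-a}\varphi-\sigma G),\qquad g_b=\tfrac12(G-\sigma\beta^{-b}\psi),$$

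which gives the stated values of $A$ and $B$. $\square$

### 2.3 Proof of Theorem 1

Let $x_k$ be the column of $o_k$, let $T_k$ be the hitting time of $o_k$, and put $\tau_k=T_{k+1}-T_k$. Given the environment, the $\tau_k$ are independent. The law of $\tau_k$ is a fixed function of the shifted block sequence, since a translation multiplies all conductances by the same factor. Thus $(\tau_k)$ is a factor of the product of an ergodic sequence and an i.i.d. sequence. Almost surely,

$$T_k/k\to\mathbb E[\tau]\in(0,\infty],\qquad x_k/k\to\mathbb E[n].$$

The effective resistance from $o_k$ to $+\infty$ lies between $c\beta^{-x_k}$ and $C\beta^{-x_k}$. For the lower bound, use the edges at $o_k$. For the upper bound, use an open path that never steps to the left. For $i<k$, the probability that the walk from $o_k$ ever visits $o_i$ is the ratio of the two resistances, and so it is at most $C\beta^{i-k}$.

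Apply the Borel–Cantelli lemma with $i=k-\lfloor\sqrt k\rfloor$. If $k(N)$ is defined by $T_{k(N)}\le N<T_{k(N)+1}$, we obtain

$$X_N/k(N)\to\mathbb E[n]\qquad\text{a.s.}\tag{2.2}$$

This proves the first assertion.

The quantities $\Pi_j$, $M^\pm$, $\varphi$, $\psi$ and $G$ do not depend on any of the signs. In a balanced environment, averaging (2.1) over $\sigma$ thus gives $\mathbb E[\tau]=\mathbb E[D]$. Finally, the bounds $\Pi_j\le C\beta^j$, $M^+\ge\beta^{n-\theta}$ and $\psi\ge\frac23$ imply

$$c\,\beta^m\le D\le C(n+\beta^m).\tag{2.3}$$

Hence $\mathbb E[D]<\infty$ if and only if $\mathbb E[\beta^m]<\infty$. $\square$

## 3 Convexity and Proof of Theorem 2

In this section, primes denote derivatives with respect to $t=\log\beta$. We write

$$z=e^{-t},\qquad w=\frac1{\beta-1}=\sum_{j\ge1}z^j,\qquad\text{so that}\quad w''=w(1+w)(1+2w).$$

Each $\pi(u)$ is a sum of at most three conductances, which we call the *stubs* at $u$. A rung gives rise to at most two stubs, and a slot to at most four. Apart from the two terms containing $\varphi$ and $\psi$, the function $D$ is therefore a sum of exponentials $e^{\kappa t}$ with nonnegative coefficients. These series converge locally uniformly and may be differentiated termwise.

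### 3.1 The second derivative of an effective resistance

**Lemma 3.1.** *Consider a finite network with resistances $e^{k_et}$. Let $R(t)$ be the effective resistance between two vertices, and let $\mathcal E_e$ be the energy of the unit current on the edge $e$. Then*

$$R=\sum_e\mathcal E_e,\qquad R'=\sum_ek_e\mathcal E_e,\qquad R''\ge\frac{2(R')^2}{R}-\sum_ek_e^2\mathcal E_e .$$

**Proof.** The first identity is standard. Fix $t$, and let $f$ be the voltage at parameter $t$ with boundary values $0$ and $1$. Put $J(s)=\sum_ee^{-k_es}(\nabla_ef)^2$. By Dirichlet's principle, $R(s)\ge1/J(s)$ for all $s$, with equality at $s=t$. At $t$, we therefore have $R'=(1/J)'$ and $R''\ge(1/J)''$. Now insert $e^{-k_et}(\nabla_ef)^2=\mathcal E_e/R^2$. $\square$

We apply this to $\varphi$ and $\psi$ when $|S|\ge2$. Let $L=b-a$. Feed a unit current across one of the two extreme rungs, and rescale all resistances so that this rung has resistance $1$. The voltage is antisymmetric under exchange of the lanes, and by the maximum principle it has one sign on each lane. Hence the currents $i_j$ through the rungs at distance $j=0,\dots,L$ are nonnegative and sum to $1$. Here $i_j=0$ if the rung is closed. Each edge of the $j$th slot carries the current $y_j=i_j+\dots+i_L$.

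### 3.2 The first rung

Put $k_j=j-\theta$ and $s_j=e^{-k_jt}=\beta^ar_{a+j-1}$, and let

$$\Phi=\frac\varphi4+\frac12\sum_{j=2}^Ls_j .$$

**Lemma 3.2.** *If $|S|\ge2$, then $4\,(M^-\beta^{-a}\Phi)''\ge-\frac34w-\frac94w^{3/2}$.*

**Proof.** In the network defining $\varphi$, the edges of the $j$th slot have resistance $s_j$, and the rung at distance $j$ has resistance $e^{-jt}\le s_j$. Write all resistances as $e^{-k_et}$ with $k_e\ge0$. Lemma 3.1 and the inequality $2x^2/\varphi\ge2x-\varphi/2$, applied to $x=|\varphi'|$, give

$$4\Phi''\ge\sum_e\chi(k_e)\mathcal E_e+2\sum_{j=2}^Lk_j^2s_j,\qquad\text{where }\chi(k)=\tfrac12-(k-1)^2 .$$

We bound the contributions of the edges in four groups.

*Rung $a$.* It contributes $-\varphi^2/2$. The path through rung $b$ has resistance at most $x=3\sum_{j=1}^Ls_j$, so $\varphi^2\le F(x)^2\le x/4$. The contribution is at least $-\frac38\sum_{j=1}^Ls_j$.

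*The first slot.* Its contribution is nonnegative, since $k_1\in[\frac12,1]$.

*The $j$th slot, $j\ge2$.* Its energy is $2y_j^2s_j\in[0,2s_j]$, and $k_j\ge\frac32$. Together with the term $2k_j^2s_j$, it contributes at least

$$2s_j\min\{k_j^2,\,2k_j-\tfrac12\}\ge3k_js_j .$$

*The other rungs.* For $1\le\ell\le L$, we have

$$-\chi(\ell)e^{-\ell t}\le(\ell-1)^2e^{-\ell t}\le\sum_{j=2}^L(2j-3)s_j .$$

Since $\sum_\ell i_\ell^2\le1$, these rungs together contribute at least $-\sum_{j=2}^L(2j-3)s_j$.

For $j\ge2$, we have $3k_j>(2j-3)+\frac38$. Adding the four groups gives

$$4\Phi''\ge-\tfrac38s_1=-\tfrac38z^{1-\theta}.$$

By Rayleigh's monotonicity principle, $\Phi$ is nonincreasing. The factor $M^-\beta^{-a}$ is a sum of exponentials with nonpositive exponents, so it is nonincreasing and convex. The product rule thus yields $(M^-\beta^{-a}\Phi)''\ge M^-\beta^{-a}\Phi''$.

At most two stubs of slot $0$ occur in $M^-$, and $a\ge1$. Counting stubs, we get $M^-\beta^{-a}\le2z^\theta+(2+4z^\theta)w$. Since $z\le w$ and $z\le z^{1-\theta}\le\sqrt w$,

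$$M^-\beta^{-a}z^{1-\theta}\le2w+6w^{3/2}.$$

The claim follows. $\square$

### 3.3 The last rung

In the network defining $\psi$, the edges of the $j$th slot have resistance $e^{(j-1+\theta)t}$, and the rung at distance $j$ has resistance $e^{jt}$. Write all resistances as $e^{k_et}$ with $k_e\ge0$, and let $Q=\sum_ek_e^2\mathcal E_e$.

**Lemma 3.3.** *If $|S|\ge2$, then $Q\le\frac74w\psi^2$.*

**Proof.** For an open rung at distance $j$, let $\gamma_j$ be the path that runs along one lane to this rung, crosses it and returns along the other lane. The current is the superposition of the flows of strength $i_j$ along $\gamma_j$. The voltage drops along $\gamma_j$ are nonnegative and sum to $\psi$, and $k_e\le j$ on $\gamma_j$. The energy on an edge is its current times its voltage drop, so

$$Q\le\psi\sum_{j=1}^Lj^2i_j .\tag{3.1}$$

Let $[j]=1+\beta+\dots+\beta^{j-1}$. Every edge of $\gamma_j$ carries a current of at least $i_j$. Also, the voltage drops on the horizontal edges of $\gamma_L$ sum to at most $\psi$. These two facts give

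$$i_j\,(2[j]+\beta^j)\le\psi,\qquad 2\sum_{j=1}^L[j]\,i_j\le\psi .\tag{3.2}$$

Since $\beta=1+1/w$, we have for $j\ge3$

$$w[j]\ge jw+\binom j2+\frac1w\binom j3\ge\binom j2+2\sqrt{j\binom j3}\ge\frac{j^2}3+\frac{2j^2}{\sqrt{27}}\ge\frac23j^2 .$$

Moreover, $w[2]\ge1$. The second inequality in (3.2) therefore gives

$$\sum_jj^2i_j\le\frac32w\sum_j[j]\,i_j+i_1+\frac52i_2\le\frac34w\psi+i_1+\frac52i_2 .$$

The first inequality in (3.2) gives

$$i_1\le\frac{\psi w}{1+3w},\qquad i_2\le\frac{\psi w^2}{1+4w+5w^2}\le\frac{\psi w^2}{1+3w}.$$

Hence $i_1+\frac52i_2\le w\psi$, and (3.1) completes the proof. $\square$

**Lemma 3.4.** *If $|S|\ge2$, then $(M^+\beta^{-b}\psi)''\ge-\frac{21}2w(1+w)-\frac{53}2w^{3/2}$.*

**Proof.** Put $K=\sqrt{7w/4}$. By Lemmas 3.1 and 3.3, for every real $\kappa$,

$$(e^{\kappa t}\psi)''\ge e^{\kappa t}\Big(\kappa^2\psi+2\kappa\psi'+\frac{2(\psi')^2}\psi-K^2\psi^2\Big).$$

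The first three terms in the bracket have a nonnegative sum. If $\kappa>0$, their sum is at least $\kappa^2\psi$, because $\psi'\ge0$. Since $\psi\le1$, we obtain

$$(e^{\kappa t}\psi)''\ge\begin{cases}-K^2e^{\kappa t},&\kappa\le0,\\ -(K^2-\kappa^2)_+\,e^{\kappa t},&\kappa>0.\end{cases}\tag{3.3}$$

From $(e^t-1)/t^2\ge\frac1t+\frac12+\frac t6>\frac54$ we get $wt^2\le\frac45$. Thus

$$(K^2-\kappa^2)_+\,e^{\kappa t}\le K^2e^{\kappa t-\kappa^2/K^2}\le K^2e^{K^2t^2/4}\le K^2e^{7/20}.$$

Now write $M^+\beta^{-b}$ as a sum of terms $e^{\kappa t}$, one for each stub. The rungs give integer exponents, each at most twice. The slots give exponents in $\mathbb Z-\theta$, each at most four times. The terms with $\kappa\le0$ therefore sum to at most $6/(1-z)=6(1+w)$.

To count the positive exponents, replace each slot exponent $j-\theta$ by the smaller or equal number $j-\frac12$. Each of the points $\frac12,1,\frac32,\dots$ then carries at most four stubs. Hence at most $8K$ stubs have $0<\kappa<K$.

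Summing (3.3) over all stubs gives the lower bound $-6(1+w)K^2-8e^{7/20}K^3$. Finally, $8e^{7/20}(7/4)^{3/2}<\frac{53}2$. $\square$

### 3.4 Proof of Theorem 2

**Step 1: $D''>0$ for every configuration.** Every slot contains an open edge of $\mathcal C$. The two stubs of such an edge in each slot $j<n$ show that $\Pi_nr_n$ contains the terms $2w$. If $|S|\le1$, then $D$ is a sum of exponentials with nonnegative coefficients, and so $D''\ge2w''>0$.

Let $|S|\ge2$. We set aside three disjoint groups of terms in (1.4).

- Slot $n-1$ is double, so $\Pi_nr_n$ contains $2w+2z$.
- The term $\frac12\Pi_ar_a$ contains $w$, coming from the slots $j<a$.
- For $a<j<b$, the term $\frac12\Pi_jr_j$ contains $\frac12M^-r_j$.

Consequently,

$$D=M^-\beta^{-a}\Phi+\tfrac14M^+\beta^{-b}\psi+3w+2z+D_0,$$

where $D_0$ is a sum of exponentials with nonnegative coefficients. By Lemmas 3.2 and 3.4, and since $z/w=1/(1+w)\ge1-w$,

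$$\begin{aligned}\frac{4D''}w&\ge12(1+w)(1+2w)+8(1-w)-\frac{21}2(1+w)-\frac34-\frac{115}4\sqrt w\\&=\frac{35}4+\frac{35}2w+24w^2-\frac{115}4\sqrt w .\end{aligned}$$

Using $24w^2\ge12w-\frac32$ and then $\frac{29}4+\frac{59}2w\ge29\sqrt w$, we find that the right-hand side is at least $\frac14\sqrt w>0$.

**Step 2: analyticity.** Fix $t_0\in(0,\log\beta_c)$. We claim that, for $t$ in a complex neighbourhood $U$ of $t_0$, both recursions in (1.3) preserve the disc $\Delta=\{\zeta:|\zeta-1|\le1\}$, whatever the value of $\ell$. As $|F(x)-1|=1/|1+x|$, it suffices to show that the argument $x$ of $F$ satisfies $|1+x|\ge1$.

In the first recursion, $x=\eta(1-\beta^{-\ell})+\beta^{-\ell}\zeta$. At $t_0$, we have $\operatorname{Re}x\ge2\beta^{\theta-1}>0$. Moreover, $x$ is continuous in $t$, uniformly in $\ell\ge1$ and $\zeta\in\Delta$. So $\operatorname{Re}x\ge0$ on a small $U$.

In the second recursion, $x=\beta^\ell(\eta+\zeta)-\eta$. On a small $U$, we have $|x|\ge|\beta|^\ell\operatorname{Re}\eta-|\eta|\ge2$ for all $\ell$ beyond some $\ell_0$. For the finitely many remaining $\ell$, we have $\operatorname{Re}x\ge2$ at $t_0$, and so $\operatorname{Re}x\ge0$ after shrinking $U$. This proves the claim.

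Hence, for every $S$, the functions $\varphi$ and $\psi$ are holomorphic on $U$ and bounded by $2$. The modulus of each exponential in $D$ is its value at $\operatorname{Re}t$. As in (2.3), it follows that $D$ is holomorphic on $U$ with

$$|D|\le C(n+e^{m\operatorname{Re}t}).$$

For small $U$, this has an integrable upper bound independent of $t$. Thus $\mathbb E[D]$ is holomorphic on $U$, and $\mathbb E[D]''=\mathbb E[D'']>0$ at $t_0$.

Finally, $D\ge2w\to\infty$ as $t\downarrow0$. In view of (1.5), the proof is complete. $\square$

## 4 The Critical Bias, Proof of Theorem 3

### 4.1 Proof of (i) and (ii)

Under (1.2), and given $S\ne\emptyset$, the length $m$ is independent of $(S,\sigma)$ and takes the value $j\ge0$ with probability $(1-\alpha)\alpha^j$. Thus $\mathbb E[\beta^m]<\infty$ if and only if $\beta<1/\alpha$.

For $S\neq\emptyset$, summing the weights of the columns beyond $b$ gives $M^+\beta^{-b}=H\beta^m+O(1)$. We also have

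$$4\beta^bB=\eta(1-\beta^{-m})+\psi-\sigma\beta^bG .$$

The other three terms in (2.1) are $O(n)$. Hence

$$E^\omega[\tau]=Y+O(n),\qquad Y=\tfrac14H\,(\eta+\psi-\sigma\beta^bG)\,\beta^m\,\mathbf 1_{\{S\neq\emptyset\}} .\tag{4.1}$$

The factor in front of $\beta^m$ is bounded and depends only on $(S,\sigma)$. For $\beta<\beta_c$, it follows that

$$\frac1{v(\beta)}=\frac{\Gamma(\beta)}{1-\alpha\beta}+O(1),$$

where the error stays bounded as $\beta\uparrow\beta_c$. Since $\Gamma$ is continuous and positive, this proves (ii).

By (ii) and Theorem 2, the function $1/v(e^t)$ has a positive second derivative and tends to infinity at both ends of $(0,\log\beta_c)$. It therefore has exactly one critical point, a nondegenerate minimum. Together with Theorem 1, this proves (i).

### 4.2 Proof of (iii)

Let $\beta=\beta_c$ and $\gamma=\Gamma(\beta_c)\,\mathbb E[n]/\log\beta_c$. We show that

$$\frac{T_k}{k\log k}\to\gamma\qquad\text{in probability.}\tag{4.2}$$

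By monotonicity of $T_k$, this implies $k(N)\log N/N\to1/\gamma$ in probability, and (iii) then follows from (2.2).

**The quenched mean.** Let $Y_j$ be the variable (4.1) for block $j$. The $Y_j$ are i.i.d. Truncate them at

$$m_j\le m_*:=\big\lfloor\log_\beta\big(k\sqrt{\log k}\,\big)\big\rfloor .$$

The probability that one of $Y_1,\dots,Y_k$ is affected is at most $k\alpha^{m_*+1}\to0$. As $\alpha\beta=1$, a truncated variable has mean $\Gamma(\beta_c)\,\mathbb E[n]\,(m_*+1)\sim\gamma\log k$. Its second moment is at most $Ck\sqrt{\log k}$. Chebyshev's inequality and (4.1) give

$$\frac{E^\omega[T_k]}{k\log k}\to\gamma\qquad\text{in probability.}$$

**The quenched variance.** Let $Z_j=n_j+\beta^{m_j}$. We first claim that, from any vertex of $\mathcal C$ in block $j$, the expected time to reach $o_{j+1}$ is at most $CZ_j$.

It suffices to consider $j=1$. The expected number of visits to a vertex $u$ of the block is at most $\pi(u)$ times the effective resistance between $u$ and $o_2$. If $u$ lies in column $i$, this resistance is at most $C\beta^{-\min(i,b)}$: follow the lane of $u$ to column $b$, change lanes there if necessary, and continue to $o_2$. The expected time spent to the left of the block is at most $\Pi_0$ times the resistance between $o_1$ and $o_2$, and so it is bounded. Summing over $u$ proves the claim.

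During the crossing of block $j$, the expected time spent in block $j$ is thus at most $CZ_j$. The expected time spent in a block $i<j$ is the weight of that block times the resistance between $o_j$ and $o_{j+1}$, which is at most $C\beta^{i-j}$. The inequality $\tau_j^2\le2\sum_{s=0}^{\tau_j-1}(\tau_j-s)$ and the Markov property now yield

$$E^\omega[\tau_j^2]\le C\Big(Z_j^2+\sum_{i<j}\beta^{i-j}(Z_i+\dots+Z_j)\Big)\le C\Big(Z_j^2+\sum_{i\le j}\beta^{i-j}Z_i\Big).$$

The $\tau_j$ are independent given the environment, and $Z_j\geq1$. Hence

$$\operatorname{Var}^\omega[T_k]\le C\Big(\sum_{j=1}^kZ_j^2+\sum_{i\le0}\beta^iZ_i\Big).$$

We have $\mathbb P[Z_1>x]\le C/x$. The second sum is therefore almost surely finite. Truncation at large multiples of $k$ shows that the first sum, divided by $k^2$, is tight. So $(T_k-E^\omega[T_k])/k$ is tight, and (4.2) follows. $\square$

## 5 An Unbalanced Environment, Proof of Theorem 4

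Consider the plain walk with $\theta=0$, and regard all quantities as functions of $z=1/\beta$. By the *slope* of a function we mean its derivative at $z=0$. A block has *type* $(b,m)$ if

$$S=\{1,\dots,b\},\qquad n=b+m,\qquad\sigma=+1 .$$

We use only $b\ge3$ and $m\in\{0,1\}$.

Let $\psi_k$ be the value of $\psi$ for $S=\{1,\dots,k\}$. By (1.3), $\psi_1=1$ and $\psi_{k+1}=1-z/(\psi_k+3z)$. Following the voltage from rung to rung, we get $\beta^bG=\psi V$, where

$$V=\prod_{k=1}^{b-1}\frac{\psi_k}{\psi_k+2z}=1-2(b-1)z+\big(2b^2+O(b)\big)z^2+\cdots .$$

The blocks to the left enter (2.1) only through $z\Pi_0$, which is a power series in $z$ with coefficients in $[0,6]$. The following statements about the terms of (2.1) are uniform in the blocks to the left.

- The terms $M^-A$ and $\Pi_nr_n$ are bounded on $[0,\frac12]$ and have bounded slope, uniformly in $b$.
- For $2\le j<n$, we have $\Pi_jr_j=2+6(z+\dots+z^{j-1})+O(z^j)$. So the second term of (2.1) equals $b\frac{1+2z}{1-z}+O(1)$ on $[0,\frac12]$, and its slope is $3b+O(1)$.
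- If $m=0$, then $M^+B=(6+O(z))\,\psi(1-V)/4$. This is bounded on $[0,\frac12]$ and has slope $3b+O(1)$.
- If $m=1$, then $M^+B=\big(\frac4z+6+O(z)\big)\big(\frac z2+\frac14\psi(1-V)\big)$. This is regular at $z=0$ and has slope $-2b^2+O(b)$.

Let $f(z)$ be the mean crossing time in the environment in which all blocks have type $(b_0,1)$. Fix $b_0$ so large that $f'(0)=-d<0$.

Now take i.i.d. blocks which have type $(L,0)$ with probability $d/(4L)$, and type $(b_0,1)$ otherwise. Let $f_L(z)=\mathbb E[\tau]$. Each coefficient of $z\Pi_0$ depends on a bounded number of blocks. As $L\to\infty$, its mean therefore converges to its value in the first environment. The estimates above give, for $z\in[0,\frac12]$,

$$f_L(z)\to f_\infty(z):=f(z)+\frac d4\,\frac{1+2z}{1-z},\qquad\text{whereas}\qquad f_L'(0)\to-d+\frac{6d}4>0 .$$

On the other hand, $f_\infty'(0)=-d+\frac{3d}4<0$. Choose $z_1\in(0,\frac12)$ with $f_\infty(z_1)<f_\infty(0)$. For large $L$, we then have both $f_L(z_1)<f_L(0)$ and $f_L'(0)>0$. Hence there are $0<z_3<z_2<z_1$ with

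$$f_L(z_2)>\max\{f_L(z_1),f_L(z_3)\}.$$

By Theorem 1, $v=\mathbb E[n]/f_L$. The claim follows with $\beta_i=1/z_i$. $\square$
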